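# A short proof of finite-sample state evolution for AMP with sliding-window denoisers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Rush and Baron proved that approximate message passing (AMP) with sliding-window denoisers and a Markov signal follows state evolution to accuracy $\epsilon$, except with probability $Ke^{-\kappa n\epsilon^2}$. We give a short, self-contained proof. In a suitable adaptive basis, iterations $0,\dots,T$ see only $T+2$ rows of the measurement matrix, and these rows are close to an explicit term plus Gaussian noise. One uniform law of large numbers for this noise reduces the theorem to a deterministic induction. No Gram matrix is inverted, and no covariance between iterations is computed.

## 1. The theorem

Fix an integer $k\ge0$ and the ratio $\delta=n/N\in(0,\infty)$, with $N>2k$. Put $\ell=2k+1$ and $I=\{k+1,\dots,N-k\}$. For a vector or matrix $a$ with $N$ rows, the *window* $a_{[i]}$ consists of rows $i-k,\dots,i+k$. The subscript $\circ$ marks the central row of a window.

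We write $|\cdot|$ for the Euclidean or Frobenius norm. A function $\psi$ is *pseudo-Lipschitz* if, for some $L$,
$$|\psi(a)-\psi(a')|\le L(1+|a|+|a'|)\,|a-a'|.$$

We observe $y=Ax+w$, where $A,x,w$ are independent. The assumptions are those of [1, §2.1], where $x$ is called $\beta_0$.

- **Matrix.** The entries of $A\in\mathbb R^{n\times N}$ are i.i.d. $\mathcal N(0,1/n)$.
- **Noise.** The entries of $w$ are i.i.d., centered and sub-Gaussian, with variance $\sigma^2\ge0$.
- **Signal.** The entries of $x$ form a stationary reversible Markov chain on a bounded set $S\subset\mathbb R$, with stationary law $\mu$. The chain is geometrically ergodic on $L^2(\mu)$. That is, for some $\rho\in(0,1)$ and every initial law $\nu$ with $d\nu/d\mu\in L^2(\mu)$, the law after $m$ steps is within $C_\nu\rho^m$ of $\mu$ in total variation.
- **Denoisers.** Each $\eta_t:\mathbb R^\ell\to\mathbb R$ is Lipschitz. Its partial derivative $\eta_t'$ in the central coordinate exists and is Lipschitz.

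Starting from $\beta^0=0$, $z^{-1}=0$ and $b_0=0$, AMP computes
$$z^t=y-A\beta^t+b_tz^{t-1},\qquad r^t=\beta^t+A^\top z^t,$$
$$\beta^{t+1}_i=\begin{cases}\eta_t(r^t_{[i]}),&i\in I,\\0,&i\notin I,\end{cases}\qquad b_{t+1}=\frac1n\sum_{i\in I}\eta_t'(r^t_{[i]}).\tag{1}$$

Let $X$ have the law $\pi$ of a window of $x$, and let $Z$ be an independent standard Gaussian vector in $\mathbb R^\ell$. Put $\omega=2k/N$. State evolution starts from $\tau_{0,N}^2=\sigma^2+\mathbb EX_\circ^2/\delta$ and continues by
$$\tau_{t+1,N}^2=\sigma^2+\frac{1-\omega}{\delta}\,\mathbb E\big(\eta_t(X+\tau_{t,N}Z)-X_\circ\big)^2+\frac{\omega}{\delta}\,\mathbb EX_\circ^2.\tag{2}$$

**Theorem** ([1, Theorem 1]). *For every $T\ge0$ and every pseudo-Lipschitz $\phi:\mathbb R^2\to\mathbb R$, there are $K,\kappa>0$, independent of $n$ and $\epsilon$, such that for all $\epsilon\in(0,1)$,*
$$\mathbb P\left(\left|\frac1{N-2k}\sum_{i\in I}\phi(\beta_i^{T+1},x_i)-\mathbb E\,\phi\big(\eta_T(X+\tau_{T,N}Z),X_\circ\big)\right|\ge\epsilon\right)\le Ke^{-\kappa n\epsilon^2}.$$

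An aside in [1] suggests requiring $\eta_t'$ to have a bounded derivative only off a finite set. For $k\ge1$ this changes nothing, since such a function on $\mathbb R^\ell$ is Lipschitz off that set and extends across it. In the separable case $k=0$ it would allow jumps. That variant is not proved in [1] and is not claimed here.

## 2. Previous proofs and what is new

AMP and state evolution were introduced by Donoho, Maleki and Montanari [2]. Three lines of proof are relevant here.

**Conditioning.** The method of Bolthausen [3] and Bayati and Montanari [4] was made quantitative by Rush and Venkataramanan [5]. The proof in [1], extended to random fields in [6], follows [5]. It carries an eight-part induction hypothesis on both sides of the matrix, including inverse Gram matrices, and takes two of its four induction steps from [5]. Berthier, Montanari and Nguyen [7] treat general non-separable denoisers, but give no rate.

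**Decomposition.** Li and Wei [8, 9] write the iterates as random linear combinations of independent Gaussian vectors, plus remainders. For regression [9] they use two Gaussian families and two remainders. For sparse and robust regression with separable denoisers, they reach polynomially many iterations with error $(t\log^2n/n)^{1/3}$.

**Coupling.** The simplest argument I know that gives the sharp rate for non-separable functions is due to Reeves [10]. It couples an iteration on a symmetric Gaussian matrix to a Gaussian process, using the Cholesky factor of the covariance across iterations. That covariance must be positive definite, and the constants depend on its extreme eigenvalues. To deduce the theorem above, one must also:

- symmetrize the problem;
- handle the empirical coefficient $b_t$;
- control the covariance conditionally on $(x,w)$;
- supply concentration for the Markov chain.

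**What is new** is the following proof, which removes three parts of these arguments.

1. *There is no Gaussian approximation of the residuals $z^t$.* We orthogonalize the noise together with the images under $A$ of the estimation errors. This gives the single relation $A^\top V\approx U+G/\sqrt n$ of Lemma 1, which handles multiplication by both $A$ and $A^\top$. The noise enters only through $|w|$.
2. *There are no covariances across iterations.* The induction hypothesis concerns one iteration and tracks one number. It needs no matrix inverse, Cholesky factor or non-degeneracy condition.
3. *There are no probability estimates inside the state evolution induction.* One event is fixed in advance. Lemma 2, proved directly from the definition of geometric ergodicity, replaces Appendix D of [1].

The argument uses the linearity of the residual update, so it does not have the generality of [10].

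**Credits.** Adaptive exposure of a Gaussian matrix comes from [3, 4]; see also [11]. Our bases are an adaptive form of the Bartlett decomposition, related to [12, 13]. Completing projected Gaussian vectors with auxiliary noise is done in [8, 9, 10]. Handling random coefficients by a uniform bound is an idea of Li and Wei. Lemma 2 reproves an implication from [14], then uses the transfer-operator method (as in [15]) and Dudley's chaining.

**Facts used without proof.** We use only the following textbook facts; see [16].

- Orthogonal components of a standard Gaussian vector are independent.
- For $\zeta\sim\mathcal N(0,1)$, we have $\mathbb P(|\zeta|\ge\alpha)\le2e^{-\alpha^2/2}$, and $\mathbb E\,\zeta f(\zeta)=\mathbb Ef'(\zeta)$ for Lipschitz $f$.
- For i.i.d. sub-Gaussian $\zeta_i$ and $0<\alpha\le1$, we have $\mathbb P(|m^{-1}\sum_{i\le m}\zeta_i^2-\mathbb E\zeta_1^2|\ge\alpha)\le2e^{-\kappa m\alpha^2}$.
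- The unit sphere of $\mathbb R^d$ has an $\alpha$-net with at most $(1+2/\alpha)^d$ points.

**Conventions.** Fix $T$ and put $d=T+2$. Constants $C,K,\kappa$, and those in $O(\cdot)$, are deterministic and independent of $n$ and $\epsilon$. For vectors and matrices, $O(\cdot)$ bounds the norm.

Call an event *likely* if its complement has probability at most $Ke^{-\kappa n\epsilon^2}$. An intersection of a fixed number of likely events is likely. By rescaling $\epsilon$, it suffices to show that the error in the theorem is $O(\epsilon)$ on a likely event. By enlarging $K$, we may assume that $n\epsilon^2$ exceeds any given constant. In particular, $n$ is large and $n^{-1/2}\le\epsilon$.

## 3. Compressing the matrix

Write $q^t=x-\beta^t$, so that
$$z^t=w+Aq^t+b_tz^{t-1},\qquad r^t=x-q^t+A^\top z^t.\tag{3}$$

**Lemma 1.** *On an enlarged probability space there are matrices $U,G\in\mathbb R^{N\times d}$ and $V\in\mathbb R^{n\times d}$, with columns $u_j,g_j,v_j$ for $0\le j\le T+1$, such that:*

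*(a) The $v_j$ are orthonormal and $w=|w|v_0$. Also $u_0=0$, and the other $u_j$ are orthonormal. For $0\le t\le T$, we have $q^t\in\operatorname{range}U$ and $z^t\in\operatorname{range}V$.*

*(b) $G$ has i.i.d. $\mathcal N(0,1)$ entries and is independent of $(x,w)$.*

*(c) On a likely event,*
$$A^\top V=U+G/\sqrt n+O(\epsilon).\tag{4}$$

*Proof.* Condition on $(x,w)$. Let $W=\sqrt nA$, and let $\xi_{ij}$, for $1\le i\le j\le T+1$, be auxiliary independent standard Gaussians.

We build the columns in order. Let $P_j$ and $Q_j$ be the orthogonal projections onto $\{v_0,\dots,v_j\}^\perp$ and $\{u_0,\dots,u_j\}^\perp$. Let $\mathcal F_j$ be generated by $u_i$, $v_i$, $Wu_i$, $W^\top v_i$ and $\xi_{1i},\dots,\xi_{ii}$, for $i\le j$. We maintain two properties:

- (i) $q^{i-1}\in\operatorname{span}(u_1,\dots,u_i)$ and $Wu_i\in\operatorname{span}(v_0,\dots,v_i)$ for $1\le i\le j$.
- (ii) Given $\mathcal F_j$, the block $P_jWQ_j$ has the law of $P_j\widetilde WQ_j$, where $\widetilde W$ is a fresh standard Gaussian matrix.

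For $j=0$, take $u_0=0$, a unit vector $v_0$ with $w=|w|v_0$, and $g_0=W^\top v_0$. Then $g_0$ is standard Gaussian and independent of $P_0W$, so (ii) holds.

Suppose stage $j$ is complete. By (i) and (3), the vectors $z^0,\dots,z^{j-1}$ lie in $\operatorname{span}(v_0,\dots,v_j)$. Thus iterations $0,\dots,j-1$ apply $A$ and $A^\top$ only on subspaces where $\mathcal F_j$ determines their action. Hence $q^j$ is $\mathcal F_j$-measurable.

If $j\le T$, put $u_{j+1}=Q_jq^j/|Q_jq^j|$. When $Q_jq^j=0$, take instead any $\mathcal F_j$-measurable unit vector in the range of $Q_j$. Now reveal one column and then one row of the block in (ii).

- The vector $P_jWu_{j+1}$ is standard Gaussian in the range of $P_j$ and is independent of $P_jWQ_{j+1}$. Write it as $\chi_{j+1}v_{j+1}$, with $\chi_{j+1}>0$ and $|v_{j+1}|=1$.
- Given this vector too, $Q_{j+1}W^\top v_{j+1}$ is standard Gaussian in the range of $Q_{j+1}$. It is independent of the remaining Gaussian block $P_{j+1}WQ_{j+1}$.

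Together with $\mathcal F_j$, these two vectors determine $Wu_{j+1}$ and $W^\top v_{j+1}$. Indeed, $v_i^\top Wu_{j+1}$ is already known for $i\le j$. Moreover, $v_{j+1}\perp Wu_i$ for $i\le j$, so
$$W^\top v_{j+1}=\chi_{j+1}u_{j+1}+Q_{j+1}W^\top v_{j+1}.$$
Therefore (i) and (ii) hold at stage $j+1$. Reaching stage $T+1$ proves (a).

Define
$$g_{j+1}=Q_{j+1}W^\top v_{j+1}+\sum_{i=1}^{j+1}\xi_{i,j+1}u_i.$$
This vector is $\mathcal F_{j+1}$-measurable. Given $\mathcal F_j$, it is standard Gaussian in $\mathbb R^N$. This proves (b).

Finally, column $0$ of $W^\top V-\sqrt nU-G$ is zero, and column $j\ge1$ equals
$$(\chi_j-\sqrt n)u_j-\sum_{i=1}^j\xi_{ij}u_i.$$
Here $\chi_j^2$ is chi-square with $n-j$ degrees of freedom, and $|\chi_j/\sqrt n-1|\le|\chi_j^2/n-1|$. So all the coefficients are $O(\epsilon\sqrt n)$ on a likely event. This proves (c). ∎

## 4. A uniform law of large numbers

Let $\Gamma\in\mathbb R^{\ell\times d}$ be standard Gaussian and independent of $X$. By Lemma 1(b), each pair $(x_{[i]},G_{[i]})$ has the law of $(X,\Gamma)$.

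**Lemma 2.** *Fix $\tau\ge0$ and a pseudo-Lipschitz function $\psi$. On a likely event, simultaneously for all unit vectors $\theta\in\mathbb R^d$,*
$$\frac1{|I|}\sum_{i\in I}\psi\big(x_{[i]}+\tau G_{[i]}\theta,\ x_{[i]},\ G_{[i]}\big)=\mathbb E\,\psi(X+\tau\Gamma\theta,X,\Gamma)+O(\epsilon).$$

*Proof.* Write $\|\cdot\|$ for $L^2$ norms, and put
$$\Delta f=\frac1{|I|}\sum_{i\in I}f(x_{[i]},G_{[i]})-\mathbb Ef(X,\Gamma).$$

**Step 1: contraction.** By reversibility, the transition operator $R$ of the signal is self-adjoint on $L^2(\mu)$. Let $h$ be bounded, with mean zero and $\|h\|=1$. Geometric ergodicity for the initial law $(1+h/\sup|h|)\mu$ gives
$$\|R^mh\|^2=\langle h,R^{2m}h\rangle\le C_h\rho^{2m}.$$
The same identity gives $\|R^mh\|^2\le\|R^{2m}h\|$. Hence $\|Rh\|^m\le\|R^mh\|$ when $m$ is a power of two. Letting $m\to\infty$ yields $\|Rh\|\le\rho$. By density, $\|Rh\|\le\rho\|h\|$ for every mean-zero $h\in L^2(\mu)$.

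The disjoint windows $x_{[i]},x_{[i+\ell]},\dots$ form a stationary Markov chain. Its transition operator is $\mathcal Rh(s)=(R\tilde h)(s_\ell)$, where $\tilde h(X_1)=\mathbb E[h(X)\mid X_1]$. Conditional expectation preserves means and contracts $L^2$. So $\|\mathcal Rh\|\le\rho\|h\|$ for every mean-zero $h\in L^2(\pi)$.

**Step 2: one function.** We claim that, uniformly over measurable $f$ with $|f(s,\gamma)|\le1+|\gamma|^2$,
$$\mathbb P(|\Delta f|\ge\alpha)\le2\ell\,e^{-\kappa n\min(\alpha,\alpha^2)}\qquad(\alpha>0).\tag{5}$$

Let $\bar f=f-\mathbb Ef(X,\Gamma)$ and $M(s)=\mathbb Ee^{\lambda\bar f(s,\Gamma)}$. Since $|\Gamma|^2$ has an exponential moment, Taylor's formula and Jensen's inequality give a constant $\lambda_0>0$ such that, for $|\lambda|\le\lambda_0$,
$$\sup|M^2-1|\le C|\lambda|,\qquad\|M\|^2\le\mathbb Ee^{2\lambda\bar f(X,\Gamma)}\le1+C\lambda^2.$$
Decrease $\lambda_0$ so that $(1+C\lambda_0)\rho^2\le\rho$.

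Let $a$ be a constant and let $h$ have mean zero. Then $\mathcal Rh$ has mean zero, so
$$\begin{aligned}\|M\mathcal R(a+h)\|^2&=a^2\|M\|^2+2a\langle M^2-1,\mathcal Rh\rangle+\|M\mathcal Rh\|^2\\&\le(1+C\lambda^2)a^2+2C|\lambda a|\,\|h\|+\rho\|h\|^2\\&\le(1+C'\lambda^2)(a^2+\|h\|^2).\end{aligned}$$
The last line uses $2C|\lambda a|\,\|h\|\le C^2\lambda^2a^2/(1-\rho)+(1-\rho)\|h\|^2$. Thus the operator $M\mathcal R$ has norm at most $e^{C'\lambda^2}$.

Split $I$ into its $\ell$ residue classes modulo $\ell$. Each class $J$ has size of order $n$. Its Gaussian windows are independent of one another and of $x$, so
$$\mathbb E\exp\Big(\lambda\sum_{i\in J}\bar f(x_{[i]},G_{[i]})\Big)=\mathbb E\prod_{i\in J}M(x_{[i]})=\langle1,(M\mathcal R)^{|J|}1\rangle\le e^{C'\lambda^2|J|}.$$
Apply Chernoff's bound with $\lambda=\pm\min(\alpha/(2C'),\lambda_0)$ to each class. Since $\Delta f$ is a convex combination of the class averages of $\bar f$, this proves (5).

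**Step 3: all directions.** Put $f_\theta(s,\gamma)=\psi(s+\tau\gamma\theta,s,\gamma)$. The set $S$ is bounded, so after dividing $\psi$ by a constant we have
$$|f_\theta|\le1+|\gamma|^2,\qquad|f_\theta-f_{\theta'}|\le|\theta-\theta'|\,(1+|\gamma|^2).$$

For $j\ge0$, take a $2^{-j}$-net $\Theta_j$ of the unit sphere with at most $e^{2d(j+1)}$ points. Let $\mathcal H_0=\{f_\theta:\theta\in\Theta_0\}$, and for $j\ge1$ let
$$\mathcal H_j=\big\{2^{j-2}(f_\theta-f_{\theta'}):\ \theta\in\Theta_j,\ \theta'\in\Theta_{j-1},\ |\theta-\theta'|\le2^{2-j}\big\}.$$
Then $|\mathcal H_j|\le e^{4d(j+1)}$, and (5) applies to every member. The probability that $|\Delta f|\ge(j+1)\epsilon$ for some $j$ and some $f\in\mathcal H_j$ is therefore at most
$$2\ell\sum_{j\ge0}e^{-(j+1)(\kappa n\epsilon^2-4d)}\le Ke^{-\kappa n\epsilon^2},$$
since we may assume $\kappa n\epsilon^2\ge4d+1$.

Outside this event, approximate any $\theta$ by its nearest points in $\Theta_0,\Theta_1,\dots$ and telescope. By continuity in $\theta$,
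$$|\Delta f_\theta|\le\sum_{j\ge0}2^{2-j}(j+1)\epsilon=16\epsilon.\qquad∎$$

## 5. Proof of the theorem

**Removing the boundary weight.** Define $\tau_t$ by (2) with $\omega=0$, so that $\tau_t$ does not depend on $n$. Then $\tau_{t+1}=F_t(\tau_t)$, where
$$F_t(\tau)=\Big(\sigma^2+\delta^{-1}\mathbb E\big(\eta_t(X+\tau Z)-X_\circ\big)^2\Big)^{1/2}.$$
The function $F_t$ is Lipschitz by Minkowski's inequality, and $\tau_{t+1,N}^2=F_t(\tau_{t,N})^2+O(1/n)$. Using $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$, induction gives $\tau_{t,N}=\tau_t+O(n^{-1/2})$. The expectation in the theorem is locally Lipschitz in $\tau_{T,N}$, so we may replace $\tau_{T,N}$ by $\tau_T$ at a cost of $O(\epsilon)$.

Set $\eta_{-1}=0$, $\tau_{-1}=0$ and $r^{-1}=x$. Then (1) and $\tau_{t+1}=F_t(\tau_t)$ also hold at $t=-1$.

**The event.** Work on the likely event on which:

- relation (4) holds;
- $|G|^2\le2Nd$ and $|w|^2/n=\sigma^2+O(\epsilon)$;
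- for each $-1\le t\le T$, Lemma 2 holds with $\tau=\tau_t$ for the following pseudo-Lipschitz functions $\psi(r,s,\gamma)$:

$$\phi(\eta_t(r),s_\circ),\qquad(s_\circ-\eta_t(r))^2,\qquad\eta_t'(r),\qquad(s_\circ-\eta_t(r))\,\gamma_{\circ j}\quad(0\le j<d).\tag{6}$$

**The induction hypothesis.** Put $c_t=V^\top z^t/\sqrt n\in\mathbb R^d$. We show that for $-1\le t\le T$ there is a unit vector $\theta_t$ such that
$$c_t=\tau_t\theta_t+O(\epsilon),\qquad r^t=x+\tau_tG\theta_t+O(\epsilon\sqrt n).\tag{7}$$
The vector $\theta_t$ may depend on $G$. We never need to identify it, because Lemma 2 covers every direction.

At $t=-1$, (7) holds with any unit vector. Now assume it at $t$.

**Step 1: averages.** Let $\tilde r=x+\tau_tG\theta_t$, and let $\psi$ be one of the functions (6). Each row belongs to at most $\ell$ windows. By the pseudo-Lipschitz property and Cauchy–Schwarz, replacing $\tilde r$ by $r^t$ in the average of Lemma 2 changes it by at most
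$$\frac Cn\big(\sqrt n+|r^t|+|\tilde r|+|x|+|G|\big)\,|r^t-\tilde r|=O(\epsilon).$$
Hence
$$\frac1{|I|}\sum_{i\in I}\psi(r^t_{[i]},x_{[i]},G_{[i]})=\mathbb E\,\psi(X+\tau_t\Gamma\theta,X,\Gamma)\Big|_{\theta=\theta_t}+O(\epsilon).\tag{8}$$

For every fixed unit $\theta$, the pair $(X,\Gamma\theta)$ has the law of $(X,Z)$. So at $t=T$, equation (8) for the first function in (6) is the theorem. It remains to advance (7) when $t<T$.

**Step 2: cancellation.** Write $q=q^{t+1}$ and $\bar b=\delta^{-1}\mathbb E\,\eta_t'(X+\tau_tZ)$. The entry $\Gamma_{\circ j}$ enters $X+\tau_t\Gamma\theta$ only through the central coordinate. For fixed unit $\theta$, Gaussian integration by parts therefore gives
$$\delta^{-1}\,\mathbb E\big[\big(X_\circ-\eta_t(X+\tau_t\Gamma\theta)\big)\,\Gamma_\circ^\top\big]=-\bar b\,\tau_t\theta.$$

Apply (8) to the remaining functions in (6), using $|I|/n=\delta^{-1}+O(1/n)$. The $2k$ boundary entries $q_i=x_i$ are bounded. They contribute $O(1/n)$ to $|q|^2/n$ and $O(|G|/n)=O(\epsilon)$ to $G^\top q/n$. We obtain
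$$\frac{|w|^2+|q|^2}{n}=\tau_{t+1}^2+O(\epsilon),\qquad b_{t+1}=\bar b+O(\epsilon),\qquad\frac{G^\top q}{n}=-\bar b\,\tau_t\theta_t+O(\epsilon).\tag{9}$$
Together with (7), this yields the Onsager cancellation
$$G^\top q/n+b_{t+1}c_t=O(\epsilon).\tag{10}$$

**Step 3: the next iterate.** Let $a=(V^\top w+U^\top q)/\sqrt n$. By Lemma 1(a), $V^\top w$ is supported on coordinate $0$, where $U^\top q$ vanishes, and $UU^\top q=q$. Thus
$$|a|^2=(|w|^2+|q|^2)/n,\qquad\sqrt n\,Ua=q.$$

Multiply the first equation of (3), at time $t+1$, by $V^\top/\sqrt n$. By (4) and (10),
$$c_{t+1}=a+G^\top q/n+b_{t+1}c_t+O(\epsilon)=a+O(\epsilon).$$
Since $z^{t+1}=\sqrt n\,Vc_{t+1}$, the second equation of (3) and relation (4) give
$$r^{t+1}=x-q+(\sqrt n\,U+G)\,c_{t+1}+O(\epsilon\sqrt n)=x+Ga+O(\epsilon\sqrt n).$$

Choose a unit vector $\theta_{t+1}$ with $a=|a|\theta_{t+1}$. The last two displays give (7) at $t+1$, provided that $|a|=\tau_{t+1}+O(\epsilon)$. There are two cases.

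- If $\tau_{t+1}>0$, this follows from (9), because $\big||a|-\tau_{t+1}\big|\le\big||a|^2-\tau_{t+1}^2\big|/\tau_{t+1}$.
- If $\tau_{t+1}=0$, then $w=0$ and $\eta_t(X+\tau_tZ)=X_\circ$ almost surely. By Fubini's theorem and continuity, $\pi$-almost every $s$ satisfies $\eta_t(s+\tau_t\zeta)=s_\circ$ for all $\zeta\in\mathbb R^\ell$. So, off a null set, $q_i=\eta_t(\tilde r_{[i]})-\eta_t(r^t_{[i]})$ for all $i\in I$. Then $|q|\le C|r^t-\tilde r|+C=O(\epsilon\sqrt n)$, and hence $|a|=O(\epsilon)$.

This completes the induction and proves the theorem. ∎

**Remark on the constants.** If $\sigma>0$, then $\tau_t\ge\sigma$ for all $t\ge0$. The proof then gives $K$ and $\kappa$ depending only on $T,k,\delta,\rho$, the noise law, and upper bounds for $\sup_{s\in S}|s|$, $|\eta_t(0)|$ and the (pseudo-)Lipschitz constants of $\eta_t,\eta_t',\phi$. In particular, they do not deteriorate when successive iterates are nearly collinear.
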